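\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ones}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\BL}{d_{\mathrm{BL}}}
\newcommand{\nd}{\mathsf n}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sinc}{sinc}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

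\begin{document}
\title{Empirical Bayes linear regression beyond sub-Gaussian priors:\\ Minimax rates and sharp sample complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately, and from how many observations, the prior can be learned in the linear model $y=X\beta+\eps$ with $p$ i.i.d.\ coefficients. Fan, Shen, Wang and Wu showed that $n=p^{1-o(1)}$ observations suffice when the prior is sub-Gaussian. We remove this tail assumption and obtain the optimal rate.

For arbitrary moment bounds that include one moment beyond the second, and for a class of fixed designs containing their correlated random designs, we find the minimax Wasserstein risk up to constants at bounded signal-to-noise ratio. For sub-Gaussian priors it is $\sqrt{\log(2+p/n)/\log p}$, roughly the square of the known bound. The sample complexity is $p^{1-o(1)}$ when the moment bounds satisfy Carleman's condition, and it jumps to $p/\log p$ when they do not. For Gaussian designs we also settle the case of infinite variance. With a bounded moment of order $q\le2$, consistency requires exactly $n\gg p(\log\log p)^{1-q/2}/(\log p)^{q/2}$. With no assumption on the prior, a linear sample size is necessary and sufficient.
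\end{abstract}

\tableofcontents

\section{Introduction}

In the empirical Bayes (EB) approach of Robbins \cite{Rob56}, the prior is learned from the data. In the sequence model $y_i=\theta_i+\eps_i$ this is Gaussian deconvolution, which can be carried out consistently whatever the prior may be. This paper concerns the linear model
\begin{equation}\label{eq:model}
y=X\beta+\eps,\qquad X=[x_1,\dots,x_p]\in\R^{n\times p},\qquad \eps\sim\N(0,\sigma^2I_n),
\end{equation}
where $\sigma$ is known and $\beta_1,\dots,\beta_p$ are i.i.d.\ from an unknown prior $g$, independently of $(X,\eps)$. Here each coefficient is obscured by all the others, so the tails of $g$ affect even the possibility of learning it.

The strongest result we know for $n\ll p$ is due to Fan, Shen, Wang and Wu \cite{FSWW26}. They assume that $g$ is sub-Gaussian, and that $A_k=\sum_{i,j}(X^\top X)_{ij}^k$ satisfies
\begin{equation}\label{eq:FSWW}
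\|X\|_\op\ge c_0\sigma,\qquad
\frac{A_k}{\|X\|_\op^{2k}}\ge
\begin{cases}c_0(n\wedge p),&k=1,2,\\ c_0^k\,p\,(\frac np\wedge1)^k,&3\le k\le k_0.\end{cases}
\end{equation}
Their Proposition 1 and Theorem 3 show that the mean ($k=1$) and the $k$th central moment ($2\le k\le k_0$) can be estimated with mean squared error at most
\begin{equation}\label{eq:Delta}
\Delta_k=(Ck)^{5k^2}\frac1{n\wedge p}\Big(\frac pn\vee1\Big)^{2k^2}
\end{equation}
on an event of probability $1-\Delta_k$. For $n=p^{1-\epsilon}$, their Corollary 4 then estimates $g$ with Wasserstein error $\sqrt{\log k/k}$, where $k\asymp\min\{\epsilon^{-1/2},\sqrt{\log n/\log\log n}\}$. Thus $n=p^{1-o(1)}$ suffices for consistency, and they show that it is necessary. Their work gives no matching lower bound on the rate and does not treat heavier tails. We ask:
\begin{quotation}
\em How do the optimal rate and the sample complexity of learning the prior depend on its tails?
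\end{quotation}
Our answers are as follows.
\begin{enumerate}
\item Let the centered $L^k$ norms of the prior be bounded by an arbitrary nondecreasing function $a(k)$, finite at some $k>2$. Put $m=1+p/n$. For a class of fixed designs that contains the correlated random designs of \cite{FSWW26}, at bounded signal-to-noise ratio, the minimax Wasserstein risk is of order $1/T_*$, where
\begin{equation}\label{eq:Tstar}
T_*=\sqrt{\frac{\log p}{m}}+\sum_{k=1}^{K}\frac1{a(k)},\qquad
K=\min\Big\{k\in\mathbb N:\Big(e\vee\frac{\sqrt{mk}}{a(k)}\Big)^k\ge p\Big\}.
\end{equation}
For sub-Gaussian priors and $n=p^{1-\epsilon}$, this is $\sqrt{\epsilon+1/\log p}$.

\item The sample complexity is $p^{1-o(1)}$ if $\sum_k1/a(k)=\infty$, which is Carleman's condition. Otherwise consistency holds if and only if $n\gg p/\log p$. No intermediate behavior occurs.

\item For i.i.d.\ Gaussian designs with $n\le p$, we find the minimax rate under a moment bound of any order $q\in(0,2]$. Consistency holds if and only if $n\gg p(\log\log p)^{1-q/2}/(\log p)^{q/2}$. One estimator attains all these rates. It is consistent for \emph{every} prior when $n\gtrsim p$, and no estimator has that property with fewer observations.
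\end{enumerate}
Our design condition does not follow from \eqref{eq:FSWW}. Some such change is unavoidable: once Carleman's condition fails, \eqref{eq:FSWW} does not even make the prior identifiable (Proposition \ref{prop:carleman}).

\subsection{Related work}

\paragraph{Deconvolution in sequence models}
Logarithmic rates for Gaussian deconvolution go back to \cite{CH88}. In Wasserstein distance, the rate from $p$ observations is $(\log p)^{-1/2}$ under moment assumptions \cite{DM13} and $\log\log p/\log p$ under compact support \cite{WY20}. Both are cases of \eqref{eq:Tstar} with $m\asymp1$. To treat all tail classes at once we use Bang's proof of the Denjoy--Carleman theorem \cite{Ban53}; see \cite{NSV04} for a modern account.

\paragraph{EB methods for linear models}
Likelihood methods are analyzed in \cite{FGSW23,MSS23,LD26}. In particular, \cite{FGSW23} proves consistency of the nonparametric maximum likelihood estimator for a class of random designs with $n\gtrsim p$. Han and Zhang \cite{HZ26} apply a composite likelihood to generalized least squares estimates when the design has full column rank, and \cite{SW26} studies posterior consistency of P\'olya trees. The paper closest to ours is \cite{FSWW26}, from which we take the coordinate-by-coordinate comparison used in the lower bounds.

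\paragraph{Reductions to a sequence model}
Our test vectors are those of debiased estimation \cite{ZZ14,JM14}, and the correction of a sparse pilot on a second sample is used in \cite{NT20}. That a Gaussian design acts like a scalar Gaussian channel is a theme of \cite{BM11,RP19,BMDK20}. The corresponding minimax problem for estimating $\beta$ under an $\ell_q$ constraint is studied in \cite{DJMM11}. Our lower bound for $q\le2$ adapts two standard tools from this literature, overlap concentration and the relation between two minimum mean squared errors in \cite{BMDK20}. We prove the versions we need, because our prior varies with $p$ and the comparison must be accurate to $o(1/p)$ per coordinate.

\subsection{Notations}
The symbols $c,C$ denote positive constants that may change between occurrences. We write $\|\cdot\|$ for the Euclidean norm of a vector and for the total variation norm of a signed measure. For a signed measure $\nu$ on $\R$, let $\phi_\nu(t)=\int e^{itx}d\nu(x)$. For $v\in\R^n$, let $\nu_v$ be the image of $\nu$ under $t\mapsto tv$. The density of $\N(0,s^2)$ is $\nd_s$, and $\sinc x=\sin x/x$. The distance $W_1(g,g')$ is the supremum of $\int f\,d(g-g')$ over $1$-Lipschitz $f$, and $\BL$ adds the constraint $|f|\le1$. We abbreviate $a_k=a(k)$ and $S(k)=\sum_{j=1}^k1/a_j$, with $1/\infty=0$.

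\subsection{Organization}
Section \ref{sec:method} presents the estimators and their guarantees. Section \ref{sec:lb} gives the matching lower bounds, and Section \ref{sec:disc} discusses what remains open. Proofs are in Sections \ref{sec:pfub} and \ref{sec:pflb}.

\section{Deconvolution for EB linear regression}\label{sec:method}

\subsection{Construction of the estimators}\label{sec:construct}

We look for linear statistics that behave like one coefficient plus Gaussian noise. For $u\in\R^n$ put $\|u\|_*^2=\|X^\top u\|^2+\sigma^2\|u\|^2$. Given $\delta\in(0,1/2]$ and $C_0,m\ge1$, we say that $u$ \emph{isolates} column $j$ if
\begin{equation}\label{eq:isolate}
\|X^\top u-e_j\|_\infty\le p^{-\delta},\qquad \|u\|_*^2\le C_0m.
\end{equation}
Finding such a vector is a convex feasibility problem involving only $X$ and $\sigma$. The class of priors is
\[
\G(a)=\big\{g:(\E_g|\beta_1-\E_g\beta_1|^k)^{1/k}\le a(k)\text{ for all real }k\ge1\big\}.
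\]

\textbf{Step 1: Test vectors.}
Choose an isolating vector $u_j^0$ for each column that has one. Let $N_0$ be their number, and let $B_0$ have columns $(X^\top u_j^0,\sigma u_j^0)\in\R^{p+n}$. Let $\Pi$ be the orthogonal projection in $\R^{N_0}$ onto the span of $(\ones^\top X^\top u^0_j)_j$ and of the eigenvectors of $B_0^\top B_0$ with eigenvalue above $C_0mN_0p^{-\delta}$. For $j$ in $\mathcal J=\{j:\Pi_{jj}\le4p^\delta/N_0\}$, set
\[
u_j=u_j^0-\sum_l\Pi_{lj}u_l^0,\qquad c_j=X^\top u_j,\qquad w_j=u_j^\top y.
\]
The projection removes the mean of the prior and any noise shared by many of the statistics.

\textbf{Step 2: Characteristic function.}
Let $\hat\mu_2$ be $\sum_{j\in\mathcal J}(w_j^2-\sigma^2\|u_j\|^2)/\sum_{j\in\mathcal J}\|c_j\|^2$, clipped to $[0,a_2^2]$. Define
\[
\hat v_j=\hat\mu_2(\|c_j\|^2-1)+\sigma^2\|u_j\|^2,\qquad
\hat\phi(t)=\frac1{|\mathcal J|}\sum_{j\in\mathcal J}\exp\big(itw_j+t^2\hat v_j/2\big).
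\]

\textbf{Step 3: From characteristic function to distribution.}
Let $T_0=c_*\sqrt{(\log p)/m}$ for a small constant $c_*\le1$. Choose a centered $\tilde g\in\G(a)$ that minimizes, up to $1/p$, the convex criterion
\[
\frac1{2T_0}\int_{-T_0}^{T_0}|\phi_{\tilde g}(t)-\hat\phi(t)|\,dt.
\]
Let $u_0$ minimize $\|u\|_*$ subject to $u^\top X\ones=1$. The estimator $\hat g$ is $\tilde g$ shifted by $u_0^\top y$. Approximate minimizers can always be taken from a fixed countable family, so that they are measurable.

\paragraph{Priors of infinite variance}
Under heavy tails, a few large coefficients dominate the linear statistics above and must be removed first. We do this in the Gaussian design model
\begin{equation}\label{eq:gauss}
X_{ij}\overset{\rm iid}\sim\N(0,1/p),\qquad\sigma=1,\qquad m=p/n\ge1.
\end{equation}
Split the rows into two samples $(X^{(1)},y^{(1)})$ and $(X^{(2)},y^{(2)})$ of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Let $s=\lfloor cn/\log(em)\rfloor$ for a small universal $c$, and let $\hat\beta$ minimize $\|y^{(1)}-X^{(1)}b\|$ over $s$-sparse $b$. With $r=y^{(2)}-X^{(2)}\hat\beta$, put
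\[
w=\hat\beta+\frac p{n_2}X^{(2)\top}r,\qquad
\hat\tau=\frac{\sqrt p\,\|r\|}{n_2},\qquad
\hat T=\frac{\sqrt{\log p}}{2(\hat\tau\vee1)},\qquad
\check\phi(t)=\frac{e^{\hat\tau^2t^2/2}}p\sum_{j=1}^pe^{itw_j}.
\]
The estimator $\check g$ minimizes $\int_{-\hat T}^{\hat T}|\phi_{\check g}-\check\phi|$ over all probability laws, up to $1/p$. It uses no information about the prior.

\subsection{Statistical guarantees}

\begin{assumption}[Prior distribution]\label{as:prior}
The function $a:[1,\infty)\to(0,\infty]$ is nondecreasing, and $a(q)<\infty$ for some $q\in(2,3]$.
\end{assumption}

The sub-Gaussian class of \cite{FSWW26} corresponds to $a(k)=M\sqrt k$.

\begin{assumption}[Design matrix]\label{as:design}
At least $p^{2\delta}$ columns can be isolated in the sense of \eqref{eq:isolate}, and some $u$ with $u^\top X\ones=1$ has $\|u\|_*\le p^{-\delta}$.
\end{assumption}

The parameter $m$ is the effective noise variance. For large $p$, the assumption holds with $m=1$ in the sequence model. It also holds for the random designs of \cite[Lemma 2]{FSWW26}, without the Poincar\'e inequality required there. The estimator does not need to know the covariance of the rows.

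\begin{lemma}\label{lem:random}
Let $X=\lambda\bar X$ with $\lambda\ge\sigma/\sqrt{n+p}$ and $\lambda>0$. Suppose that the rows of $\bar X$ are independent, centered and uniformly sub-Gaussian, with a common covariance whose eigenvalues are bounded away from $0$ and $\infty$. Suppose that $n\ge p^{3\delta}$ for a fixed $\delta\in(0,1/3]$. Then, with probability tending to one as $p\to\infty$, Assumption \ref{as:design} holds with $m=1+p/n$ and a constant $C_0$. If $\lambda=O(\sigma/\sqrt{n+p})$, then also
\begin{equation}\label{eq:columns}
\max_j\|x_j\|^2\le C_0\sigma^2/m.
\end{equation}
\end{lemma}

Our main upper bound is the following.

\begin{theorem}\label{thm:upper}
Under Assumptions \ref{as:prior} and \ref{as:design}, there are $c_*,C,p_0$, depending only on $(q,a(1),a(q),\delta,C_0)$, such that for $p\ge p_0$,
\[
\sup_{g\in\G(a)}\E\,W_1(\hat g,g)\le\frac C{T_*},
\]
with $T_*$ as in \eqref{eq:Tstar}.
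\end{theorem}

The first term of $T_*$ is the range of frequencies on which $\phi_g$ is visible through the noise. The second is the distance over which the moment bounds allow it to be extrapolated. For Gaussian designs, the next bound applies to every prior.

\begin{theorem}\label{thm:any}
In the model \eqref{eq:gauss}, let $g$ be any probability law, let $p\ge2$, and let $A$ satisfy $g(|x|>A)\le s/(2p)$. Then, for a universal constant $C$,
\[
\E\,\BL(\check g,g)\le C\sqrt{\frac m{\log p}\Big(1+\int_{[-A,A]}x^2dg\Big)}+Cg\big(|x|>p^{1/6}\big).
\]
\end{theorem}

\section{Lower bounds and sharp sample complexity}\label{sec:lb}

If every coefficient except $\beta_j$ were revealed, we would see $\beta_j$ in Gaussian noise of variance $\sigma^2/\|x_j\|^2$. Two priors that remain within $o(1/p)$ of each other after adding this noise cannot be distinguished from $y$. Constructing such pairs in every tail class gives the converse of Theorem \ref{thm:upper}.

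\begin{theorem}\label{thm:lower}
Let Assumption \ref{as:prior} hold, and let $X$ be any design satisfying \eqref{eq:columns}. For $p\ge16$ and a constant $c=c(C_0)>0$,
\[
\inf_{\hat g}\sup_{g\in\G(a)}\E\,W_1(\hat g,g)\ge\frac c{T_*}.
\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
Fix $a$ as in Assumption \ref{as:prior}. Consider designs that satisfy Assumption \ref{as:design} and \eqref{eq:columns} with $m=1+p/n$ and fixed $\delta,C_0$, such as those of Lemma \ref{lem:random}. As $p\to\infty$, the minimax $W_1$ risk over $\G(a)$ is of order $1/T_*$. It tends to zero if and only if
\[
n\ge p^{1-o(1)}\quad\text{when }\sum_k\frac1{a_k}=\infty,\qquad\qquad
n\gg\frac p{\log p}\quad\text{when }\sum_k\frac1{a_k}<\infty.
\]
\end{corollary}

Evaluating \eqref{eq:Tstar} gives the following rates.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\toprule
Priors & $a(k)$ & Minimax $W_1$ risk\\
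\midrule
Bounded & $1$ & $\log(m\log p)/\log p$\\
Sub-Gaussian & $\sqrt k$ & $\sqrt{\log(em)/\log p}$\\
Sub-exponential & $k$ & $\big[\sqrt{(\log p)/m}+\log\big(e+\frac{\log p}{\log(em)}\big)\big]^{-1}$\\
Stretched exponential, polynomial & $\sum_k1/a_k<\infty$ & $1\wedge\sqrt{m/\log p}$\\
\bottomrule
\end{tabular}
\end{center}

Carleman's condition also marks exactly how far the consistency theorem of \cite{FSWW26} extends under its own design assumption.

\begin{proposition}\label{prop:carleman}
Let Assumption \ref{as:prior} hold.
\begin{enumerate}
\item[(i)] Suppose that $\sum_k1/a_k=\infty$, that \eqref{eq:FSWW} holds with fixed $c_0$ and $k_0\to\infty$, and that $n\ge p^{1-o(1)}$ as $p\to\infty$. Then some estimator is $W_1$-consistent in probability, uniformly over $\G(a)$.
\item[(ii)] Suppose that $\sum_k1/a_k<\infty$. The design $X=[I_n,I_n]/\sqrt2$, $\sigma=1$, satisfies \eqref{eq:FSWW} for every $k_0$. Yet two distinct priors in $\G(a)$ give the same law of $y$ for every $n$.
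\end{enumerate}
\end{proposition}

When the variance is infinite, the main source of noise is the other coefficients, so we cannot afford to reveal them. We show that about $n/\log m$ spikes at each of a geometric sequence of amplitudes hide high frequencies as well as Gaussian noise of the same variance does. This accounts for the logarithm in the next theorem.

\begin{theorem}\label{thm:heavy}
Consider the model \eqref{eq:gauss}.
\begin{enumerate}
\item[(i)] Fix $q\in(0,2]$. For all large $p$ and all $n\le p$, with constants depending only on $q$,
\[
\inf_{\hat g}\sup_{g:\int|x|^qdg\le1}\E\,\BL(\hat g,g)\asymp1\wedge\frac{m^{1/q}(\log em)^{1/q-1/2}}{\sqrt{\log p}},
\]
and $\check g$ attains this rate. The risk tends to zero if and only if
\[
n\gg\frac{p\,(\log\log p)^{1-q/2}}{(\log p)^{q/2}}.
\]
\item[(ii)] Let $n=n(p)\le p$. An estimator that is $\BL$-consistent at every probability law $g$ exists if and only if $\liminf n/p>0$. In that case $\check g$ is such an estimator.
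\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:disc}

As the tails become heavier, the sample complexity of learning the prior moves from $p^{1-o(1)}$ to $p/\log p$, and then through a continuum of logarithmic factors to $p$. Two limitations of our results suggest further work.

\paragraph{More general designs}
We treat infinite variance only for i.i.d.\ Gaussian designs. For light tails and designs that satisfy \eqref{eq:FSWW} but not Assumption \ref{as:design}, we prove consistency but do not determine the rate.

\paragraph{High signal-to-noise ratio}
Theorem \ref{thm:upper} allows arbitrarily small noise, while the lower bounds keep the signal-to-noise ratio bounded. Some restriction is needed, since for $n\ge p$ and $\sigma=0$ the coefficients may be observed exactly. We do not describe the transition between these regimes.

\section{Proofs of upper bounds}\label{sec:pfub}

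\subsection{Proof of Lemma \ref{lem:random}}
Let $\Sigma$ be the row covariance. By Bernstein's inequality, a union bound and \cite[Theorem 4.6.1]{Ver18}, the following hold for all $j$ with probability tending to one:
\[
\Big\|\frac1n\bar X^\top\bar X\Sigma^{-1}e_j-e_j\Big\|_\infty\le C\sqrt{\frac{\log p}n},\qquad
\|\bar X\Sigma^{-1}e_j\|^2+\|\bar Xe_j\|^2\le Cn,
\]
together with $\|\bar X\|_\op^2\le C(n+p)$ and $\|\bar X\ones\|^2\ge cnp$. On this event $\|u\|_*^2\le C\lambda^2(n+p)\|u\|^2$. Hence $u=\bar X\Sigma^{-1}e_j/(n\lambda)$ isolates column $j$ for large $p$, and $u=X\ones/\|X\ones\|^2$ has $\|u\|_*^2\le C(n+p)/(np)\le p^{-2\delta}$. Finally, $\|x_j\|^2\le C\lambda^2n$ gives \eqref{eq:columns}. \qed

\subsection{Proof of Theorem \ref{thm:upper}}
We first show that $\hat\phi$ has polynomially small error on $[-T_0,T_0]$, and then extrapolate. Throughout, $p$ is large, and $g_0$ is the centered version of $g$, with characteristic function $\phi$ and variance $\mu_2$.

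\subsubsection{Estimating the characteristic function}

\begin{proposition}\label{prop:cf}
If $c_*$ is small enough, then $\E|\hat\phi(t)-\phi(t)|\le Cp^{-c}$ for all $|t|\le T_0$.
\end{proposition}

\begin{proof}
Let $N=|\mathcal J|$, and let $B$ have columns $b_j=(c_j,\sigma u_j)$, $j\in\mathcal J$. We claim that $N\ge N_0/2$ and
\begin{equation}\label{eq:vectors}
\ones^\top c_j=0,\quad\|c_j-e_j\|_\infty\le\eta:=5p^{-\delta/2},\quad\|b_j\|^2\le9C_0m,\quad\|B\|_\op^2\le2C_0mNp^{-\delta}.
\end{equation}
Since $\tr B_0^\top B_0\le C_0mN_0$, we have $\tr\Pi\le p^\delta+1\le2p^\delta$, so $N\ge N_0/2$. The first and last claims in \eqref{eq:vectors} follow from the definition of $\Pi$. For $j\in\mathcal J$ we have $\|\Pi e_j\|\le2p^{-\delta/2}$ and $\|\Pi e_j\|_1\le2p^{\delta/2}$. The second claim follows, because $\|c_j-e_j\|_\infty\le p^{-\delta}(1+\|\Pi e_j\|_1)+\|\Pi e_j\|$. For the third, write $\Pi=\Pi_1+vv^\top$, where $\Pi_1$ is the spectral projection and $\Pi_1v=0$. Then
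\[
\|b_j\|\le\|B_0(I-\Pi_1)e_j\|+\|B_0v\|\sqrt{\Pi_{jj}}\le3\sqrt{C_0m}.
\]

Since $\ones^\top c_j=0$, we may assume that $g=g_0$. Let $\Gamma$ be the covariance matrix of $(w_j)$, and put $v_j=\Gamma_{jj}-\mu_2$, so that $-C\eta\le v_j\le Cm$. Fix $j\ne l$ and $|t|,|t'|\le T_0$, and let $z=tc_j+t'c_l$. Then
\[
\E e^{itw_j+it'w_l}=e^{-\sigma^2\|tu_j+t'u_l\|^2/2}\prod_{i=1}^p\phi(z_i).
\]
Here $\|z-te_j-t'e_l\|_\infty\le2\eta T_0$, $T_0\le\sqrt{\log p}$ and $\|z\|^2\le C\log p$. We have $|\phi(x)-e^{-\mu_2x^2/2}|\le C|x|^q$. Replacing every factor with $i\ne j,l$ by its Gaussian counterpart therefore costs at most $C(\eta T_0)^{q-2}\log p$. Replacing $\phi(z_j)\phi(z_l)$ by $\phi(t)\phi(t')$ costs at most $C\eta T_0$. The resulting Gaussian exponent is $-1/2$ times
\[
\mu_2(\|z\|^2-z_j^2-z_l^2)+\sigma^2\|tu_j+t'u_l\|^2=t^2v_j+t'^2v_l+2tt'\Gamma_{jl}+O(\eta T_0^2).
\]
As $e^{-x}$ is Lipschitz on $[-1,\infty)$, we obtain
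\begin{equation}\label{eq:pair}
\Big|\E e^{itw_j+it'w_l}-\phi(t)\phi(t')e^{-(t^2v_j+t'^2v_l)/2}\Big|\le C\big(p^{-c}+|tt'\Gamma_{jl}|\big),
\end{equation}
where $c$ and $C$ do not depend on $c_*$. Because $0\preceq\Gamma\preceq CB^\top B$,
\[
\frac1{N^2}\sum_{j,l}|\Gamma_{jl}|\le\frac{(\|\Gamma\|_\op\tr\Gamma)^{1/2}}N\le Cmp^{-\delta/2}.
\]
Let $\bar\phi$ be $\hat\phi$ with $v_j$ in place of $\hat v_j$. Expanding the square and applying \eqref{eq:pair} with $t'=-t$ and $t'=0$ gives
\begin{equation}\label{eq:oracle}
\E|\bar\phi(t)-\phi(t)|^2\le Ce^{CmT_0^2}\big(N^{-1}+p^{-c}+p^{-\delta/2}\log p\big).
\end{equation}

It remains to account for $\hat\mu_2$. The statistic $N^{-1}\sum_jw_j^2$ is a quadratic form in independent centered variables with bounded $q$th moments. Its matrix $Q=BB^\top/N$ has $\tr Q\le Cm$ and $\|Q\|_\op\le Cmp^{-\delta}$. The off-diagonal part has $L^2$ norm at most $C\|Q\|_{\rm F}\le Cmp^{-\delta/2}$. For the diagonal part we use the von Bahr--Esseen inequality \cite{vBE65}: $\E|\sum\xi_i|^\alpha\le2\sum\E|\xi_i|^\alpha$ for independent centered $\xi_i$ and $\alpha\in[1,2]$. With $\alpha=q/2$, the centered diagonal part has $L^1$ norm at most $C(\sum_iQ_{ii}^{q/2})^{2/q}\le Cmp^{-\delta(1-2/q)}$. Since $\|c_j\|^2\ge1/2$, it follows that
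\[
\E\frac1N\sum_j|\hat v_j-v_j|\le\E|\hat\mu_2-\mu_2|\cdot\frac1N\sum_j\|c_j\|^2\le Cmp^{-c}.
\]
Clipping ensures $\hat v_j\le Cm$, so $\E|\hat\phi(t)-\bar\phi(t)|\le Ce^{CmT_0^2}p^{-c}\log p$. Combine this with \eqref{eq:oracle}, note that $e^{CmT_0^2}=p^{Cc_*^2}$, and take $c_*$ small.
\end{proof}

\subsubsection{Extrapolation}

\begin{proposition}\label{prop:extra}
Fix $\kappa>0$. If $g_0,\tilde g\in\G(a)$ are centered and $|\phi_{g_0}-\phi_{\tilde g}|\le p^{-\kappa}$ on $[-T_0,T_0]$, then $W_1(g_0,\tilde g)\le C/T_*$.
\end{proposition}

\begin{proof}
Put $f=(\phi_{g_0}-\phi_{\tilde g})/2$. We first record a smoothing inequality:
\begin{equation}\label{eq:smooth}
|f|\le\epsilon\text{ on }[-T,T]\quad\Longrightarrow\quad W_1(g_0,\tilde g)\le C(T^{-1}+\epsilon^{1/3}).
\end{equation}
Since $W_1(g_0,\tilde g)\le2a_1$, we may assume that $T\ge1$. Let $\xi$ have density proportional to $\sinc^4(x/4)$. It has finite variance, and its characteristic function vanishes outside $[-1,1]$. Convolving both laws with that of $\xi/T$ moves each by at most $C/T$. By Plancherel's identity, the difference $G$ of the smoothed distribution functions satisfies $\|G\|_2^2\le C\int\min\{a_1,\epsilon/|t|\}^2dt\le C\epsilon$. Chebyshev's inequality gives $\|G\|_1\le C\sqrt{A\epsilon}+C/A$ for every $A>0$. Taking $A=\epsilon^{-1/3}$ proves \eqref{eq:smooth}.

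In particular $W_1(g_0,\tilde g)\le C/T_0$. It remains to prove the bound $C/S(K)$.

\emph{Reducing the number of derivatives.} Let $\theta\in(0,1)$ satisfy $5\theta+\theta^2/c_*^2\le\kappa$. Define $K_1$ as $K$ in \eqref{eq:Tstar}, with $p^\theta$ in place of $p$. We claim that $S(K)\le CS(K_1)$. Monotonicity of $a$ gives $S(Lk)\le LS(k)$ for integers $L\ge1$, and $K\le\lceil\log p\rceil$. So the claim holds if $K_1\ge\theta\log p$. Otherwise
\[
\lambda:=\log(\sqrt{mK_1}/a_{K_1})\ge\theta(\log p)/K_1.
\]
For $2K_1/\theta\le k<K$ we have $\log(\sqrt{mk}/a_k)<(\log p)/k\le\lambda/2$, and so $a_k\ge e^{\lambda/2}a_{K_1}$. There are at most $\log p\le\lambda K_1/\theta$ such $k$. They contribute at most $\lambda e^{-\lambda/2}K_1/(\theta a_{K_1})\le S(K_1)/\theta$ to $S(K)$. The other terms contribute at most $CS(K_1)$, which proves the claim.

Let $K_2$ be the number of positive integers $j<K_1$ with $a_j<\infty$. Then $K_2\le\theta\log p$ and $S(K_1)\le S(K_2)+1/a_1$. We may therefore assume that $S(K_2)$ exceeds a large constant, and prove the bound $C/S(K_2)$.

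\emph{A log-convex majorant.} Put $M_0=1$, and for $1\le j\le K_2$ let
\[
M_j=\max\Big\{\frac12\int|x|^jd(g_0+\tilde g),\ a_1^j,\ p^{-\theta}(mj)^{j/2}\Big\}.
\]
This is a maximum of log-convex sequences, so $r_j=M_j/M_{j-1}$ is nondecreasing, and $r_1\ge a_1$. Also $|f^{(j)}|\le M_j\le a_j^j$, by the definition of $K_1$. Carleman's inequality $\sum_j(x_1\cdots x_j)^{1/j}\le e\sum_jx_j$ gives
\[
U:=\sum_{j\le K_2}\frac1{r_j}\ge\frac{S(K_2)}e.
\]
Let $D$ be the number of $j\le K_2$ with $r_j\le2K_2/U$, and let $d=\lceil D/2\rceil$. Then $\sum_{j\le D}1/r_j\ge U/2$. Hence $D\ge a_1U/2\ge2$ and $\sum_{j\le d}1/r_j\ge U/4$. Following Bang, define
\[
\Lambda(t)=\max_{0\le j\le d}\frac{|f^{(j)}(t)|}{e^jM_j}.
\]

\emph{The initial bound.} We show that $\Lambda(0)\le e^{-d}$. The term $j=d$ is immediate, so let $j<d$, which implies $j\le D/2$. Put $h=\min\{T_0,e^{-4}D/r_D\}$. A polynomial $P$ of degree at most $D$ satisfies $|P^{(j)}(0)|\le(D/h)^j\max_{[-h,h]}|P|$, by V.~Markov's coefficient bound \cite{Tim63}. Applied to the Taylor polynomial of $f$ of degree $D-1$, this yields
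\begin{equation}\label{eq:markov}
|f^{(j)}(0)|\le(D/h)^jp^{-\kappa}+(D/h)^jM_D(eh/D)^D.
\end{equation}
The second term is at most $e^DM_j(r_Dh/D)^{D-j}\le e^{-D}M_j$. For the first term we use $(x/j)^{j/2}\le e^x$ and $x\le e^x$, which give
\begin{align*}
\frac{(D/T_0)^j}{M_j}&\le p^\theta\Big(\frac{D^2}{c_*^2j\log p}\Big)^{j/2}\le p^{\theta+\theta^2/c_*^2},\\
\frac{(e^4r_D)^j}{M_j}&=e^{4j}\prod_{i\le j}\frac{r_D}{r_i}\le e^{2D+r_DU}\le p^{4\theta}.
\end{align*}
Both ratios equal $1$ when $j=0$. By the choice of $\theta$, the first term of \eqref{eq:markov} is at most $p^{-\theta}M_j\le e^{-D}M_j$. Since $2e^{-D}\le e^{-d}$, the bound follows.

\emph{Propagation.} Suppose that $\Lambda(t)\le e^{-k}$ with $1\le k\le d$, and let $|u|\le1/(er_k)$. For $j<k$, Taylor's formula with remainder controlled by $M_k$ gives
\[
|f^{(j)}(t+u)|\le e^{-k}\sum_{i=0}^{k-j}e^{j+i}M_{j+i}\frac{|u|^i}{i!}\le e^{j-k}M_j\,e^{er_k|u|}\le e^{j-k+1}M_j.
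\]
For $j\ge k$ the same conclusion is trivial. Thus $\Lambda(t+u)\le e^{-(k-1)}$. Iterating from $\Lambda(0)\le e^{-d}$, we get $|f(t)|\le e^{-k}$ for $|t|\le e^{-1}\sum_{k<j\le d}1/r_j$. Take $k=\lfloor a_1U/8\rfloor$, so that this range contains $|t|\le U/(8e)$. Now \eqref{eq:smooth} gives $W_1(g_0,\tilde g)\le C/U\le C/S(K_2)$.
\end{proof}

\subsubsection{Completing the proof}
The law $g_0$ is feasible in Step 3. By Proposition \ref{prop:cf} and Markov's inequality, with probability at least $1-Cp^{-c}$ the average of $|\phi_{g_0}-\phi_{\tilde g}|$ over $[-T_0,T_0]$ is at most $p^{-c}$. This function is $2a_1$-Lipschitz. Its maximum on the interval is therefore at most $C(p^{-c}+\sqrt{T_0p^{-c}})\le p^{-c/3}$, and Proposition \ref{prop:extra} applies. On the complementary event, $W_1(g_0,\tilde g)\le2a_1$. Finally, $\E|u_0^\top y-\E\beta_1|\le C\|u_0\|_*\le Cp^{-\delta}$. Since $T_*\le C\log p$, both polynomially small terms are $O(1/T_*)$. \qed

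\subsection{Proof of Theorem \ref{thm:any}}
As $\BL\le2$, we may assume that $p$ is large and $m\le\log p$. Multiply the data by $\sqrt p$, so that $X_{ij}\sim\N(0,1)$ and the noise variance is $p$. Then $w=\hat\beta+X^{(2)\top}r/n_2$ and $\hat\tau=\|r\|/n_2$. Put $\Delta=\beta-\hat\beta$, $v=\|\Delta\|^2+p$ and $V=\int_{[-A,A]}x^2dg$.

\emph{The pilot.} Let $\beta^>$ retain the coordinates of $\beta$ that exceed $A$ in absolute value. Let $\mathcal E$ be the event that $\beta^>$ is $s$-sparse and that $\|X^{(1)}b\|\ge\sqrt{n_1}\|b\|/2$ for all $2s$-sparse $b$. The latter property has probability at least $1-2e^{-cn}$ when $s\log(ep/s)/n$ is below a small constant \cite{BDDW08}. Together with Chernoff's bound, this gives $\Prob(\mathcal E^c)\le Ce^{-cs}$. On $\mathcal E$, the definition of $\hat\beta$ implies
\[
\|\hat\beta-\beta^>\|\le4\|y^{(1)}-X^{(1)}\beta^>\|/\sqrt{n_1}.
\]
Hence $\E[v\ones_{\mathcal E}]\le Cp(1+V)$, and
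\begin{equation}\label{eq:tauhat}
\E[\hat\tau^2\ones_{\mathcal E}]=\E[v\ones_{\mathcal E}]/n_2\le Cm(1+V).
\end{equation}

\emph{The sequence model.} Given $(\beta,\hat\beta,r)$, the rows of $X^{(2)}$ are independent with laws $\N(r_i\Delta/v,\,I-\Delta\Delta^\top/v)$. The variable $\chi^2=\|r\|^2/v$ is chi-squared with $n_2$ degrees of freedom. We may therefore write
\[
w=\beta+\hat\tau(Z+R),\qquad\|R\|\le|\chi^2-n_2|/\chi+|\langle Z,\Delta/\|\Delta\|\rangle|,
\]
where $Z\sim\N(0,I_p)$ is independent of $(\beta,\hat\beta,r)$, and $R=0$ if $\Delta=0$. In particular $\E\|R\|\le C$.

For $|t|\le\hat T$ we have $e^{\hat\tau^2t^2/2}\le p^{1/8}$. Deleting $R$ changes $\check\phi(t)$ by at most $p^{-3/8}\sqrt{\log p}\,\|R\|$. After the deletion, $\check\phi(t)$ has conditional mean $p^{-1}\sum_je^{it\beta_j}$ and conditional standard deviation at most $p^{-3/8}$. This mean is within $p^{-1/2}$ of $\phi_g(t)$ in $L^2$ for each fixed $t$, and $\hat T\le\sqrt{\log p}$. Consequently
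\[
\E\int_{-\hat T}^{\hat T}|\phi_{\check g}-\phi_g|\le2\,\E\int_{-\hat T}^{\hat T}|\check\phi-\phi_g|+\frac1p\le Cp^{-1/3}.
\]

\emph{Smoothing.} Convolve $g$ and $\check g$ with the law of $\xi/\hat T$, with $\xi$ as in the proof of \eqref{eq:smooth}. The smoothed densities differ pointwise by at most $\int_{-\hat T}^{\hat T}|\phi_{\check g}-\phi_g|$. The smoothed $g$ has mass at most $g(|x|>p^{1/6})+C/\hat T$ outside $[-2p^{1/6},2p^{1/6}]$. Integrating the positive part of the difference of the densities gives
\[
\BL(\check g,g)\le\frac C{\hat T}+Cp^{1/6}\int_{-\hat T}^{\hat T}|\phi_{\check g}-\phi_g|+2g(|x|>p^{1/6}).
\]
Take expectations on $\mathcal E$ using \eqref{eq:tauhat}, and use $\BL\le2$ on $\mathcal E^c$. \qed

\section{Proofs of lower bounds}\label{sec:pflb}

\subsection{Preliminaries}
We say that a signed measure $\nu$ has \emph{gap} $T$ if $\phi_\nu=0$ on $[-T,T]$. For a unit vector $e$ and a function $f$ with $f,\partial_ef\in L^1$, Bohr's inequality then reads
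\begin{equation}\label{eq:bohr}
\|\nu_e*f\|_1\le\frac{C_B}T\|\nu_e*\partial_ef\|_1,
\end{equation}
with a universal $C_B$. Indeed, a smooth function equal to $i/t$ for $|t|\ge1$ lies in $H^1(\R)$, so it is the Fourier transform of an integrable function. After rescaling, convolution with that function inverts $\partial_e$ at all frequencies outside $(-T,T)$. Since $\|\nd_s^{(k)}\|_1\le\sqrt{k!}/s^k$, iterating \eqref{eq:bohr} gives
\begin{equation}\label{eq:gaussgap}
\|\nu*\nd_s\|_1\le\|\nu\|\Big(\frac{C_B\sqrt k}{sT}\Big)^k,\qquad k\ge1.
\end{equation}

Let $P_g$ be the law of $y$ given $X$. Suppose that $g_\pm=\pi*h_\pm$, and let $\mathcal L$ be the law of $X\gamma+\eps$ given $X$, where $\gamma\sim\pi^{\otimes p}$. Replacing $h_+$ by $h_-$ one coordinate at a time gives
\begin{equation}\label{eq:hybrid}
\|P_{g_+}-P_{g_-}\|\le\sum_{j=1}^p\|(h_+-h_-)_{x_j}*\mathcal L\|\le\sum_{j=1}^p\|(h_+-h_-)*\nd_{\sigma/\|x_j\|}\|_1,
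\end{equation}
where zero columns contribute nothing. If the two laws of the data are within $1/2$ in total variation distance, Le Cam's two-point argument shows that the minimax risk is at least a quarter of the distance between $g_+$ and $g_-$.

Our priors are oscillations under the following envelope, a variant of the classical construction of non-quasianalytic functions.

\begin{lemma}\label{lem:envelope}
Let $\lambda>0$ and $K\in\mathbb N\cup\{\infty\}$, with $S(K)<\infty$. There is a symmetric probability density $\rho$ such that $\phi_\rho(t)=0$ for $|t|\ge\Omega:=8S(K)/\lambda$, and
\[
\int x^{4k}\rho(x)\,dx\le(2\lambda a_k)^{4k}\qquad\text{for all integers }1\le k\le K.
\]
\end{lemma}

\begin{proof}
Let $\psi(x)=\prod_{k\le K}\sinc^2(x/(\lambda a_k))$ and $\rho=\psi^4/\int\psi^4$. The function $\psi$ is the characteristic function of a sum $U$ of independent uniform variables with $|U|\le2S(K)/\lambda$. This gives the claim about $\phi_\rho$.

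Let $v=\Var U$. The density of $U$ is log-concave and hence bounded by $v^{-1/2}$, so $\int\psi^2\le2\pi v^{-1/2}$. The sum of two independent copies of $U$ lies in $[-2\sqrt{2v},2\sqrt{2v}]$ with probability at least $3/4$. By Plancherel and Cauchy--Schwarz, $\int\psi^4\ge2\pi(3/4)^2/(4\sqrt{2v})$. Thus $\int\psi^2\le11\int\psi^4$. Since $x^{4k}\psi(x)^2\le(\lambda a_k)^{4k}$, the $4k$th moment of $\rho$ is at most $11(\lambda a_k)^{4k}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
Put $s=\sqrt{m/C_0}$ and $\lambda=1/(32\sqrt{C_0})$. Take $\rho$ and $\Omega$ from Lemma \ref{lem:envelope}, with $K$ as in \eqref{eq:Tstar}. Let
\[
T_1=C_1\sqrt{(\log p)/m},\qquad\omega=\Omega+T_1,\qquad d\nu=\cos(\omega x)\rho(x)\,dx.
\]
Then $\nu$ has gap $T_1$, and $\int\cos(\omega x)\,d\nu=1/2$. For a large $C_1=C_1(C_0)$, \eqref{eq:gaussgap} with $k=\lceil2\log p\rceil$ gives $\|\nu*\nd_s\|_1\le p^{-2}$. Note that $\omega\le CT_*$.

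\emph{Truncation.} If $a_K=\infty$, put $\tilde\nu=\nu$. Otherwise let
\[
R=16\lambda a_K,\qquad\kappa=\int_{|x|>R}(2|x|/R)^{2K}\rho(x)\,dx.
\]
Lemma \ref{lem:envelope} and Cauchy--Schwarz give $\kappa\le16^{-K}$ and $\kappa R^{2k}\le(2\lambda a_k)^{2k}$ for $k\le K$. By Chebyshev's extremal property, a polynomial $P$ of degree at most $2K$ satisfies $|P(x)|\le(2|x|/R)^{2K}\max_{[-R,R]}|P|$ for $|x|>R$. The Hahn--Banach theorem thus provides a signed measure $\nu'$ on $[-R,R]$ with $\|\nu'\|\le\kappa$ and $\int P\,d\nu'=\int_{|x|>R}P\,d\nu$ for all such $P$. Put $\tilde\nu=\nu|_{[-R,R]}+\nu'$. Because of its gap, $\nu$ annihilates these polynomials, and so does $\tilde\nu$.

In both cases
\[
\tilde\nu(\R)=0,\qquad\|\tilde\nu-\nu\|\le2\cdot16^{-K}\le\tfrac18,\qquad\int x^{2k}d|\tilde\nu|\le2(2\lambda a_k)^{2k}\quad(k\le K).
\]
In particular $\int\cos(\omega x)\,d\tilde\nu\ge3/8$ and $3/8\le\|\tilde\nu\|\le9/8$.

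\emph{The two priors.} Let $g_\pm=2\tilde\nu_\pm/\|\tilde\nu\|$ be the normalized positive and negative parts. Their $L^{2k}$ norms are at most $7\lambda a_k$ for $k\le K$, and their supports lie in $[-16\lambda a_K,16\lambda a_K]$. Centering at most doubles a norm, and $k\le2\lfloor k\rfloor$ for real $k\ge1$. Hence $g_\pm\in\G(a)$. The test function $\cos(\omega x)/\omega$ shows that $W_1(g_+,g_-)\ge2/(3\omega)\ge c/T_*$.

\emph{Indistinguishability.} If $e^K\ge p$, then $\|\tilde\nu*\nd_s\|_1\le p^{-2}+2\cdot16^{-K}\le3p^{-2}$. Otherwise $(\sqrt{mK}/a_K)^K\ge p$, so $a_K<\infty$. Taylor's formula in $L^1$ and the vanishing moments of $\tilde\nu$ then give
\[
\|\tilde\nu*\nd_s\|_1\le\frac98\,\frac{(R/s)^{2K}}{\sqrt{(2K)!}}\le\frac98\Big(\frac{a_K}{\sqrt{mK}}\Big)^{2K}\le3p^{-2}.
\]
By \eqref{eq:columns}, $\sigma/\|x_j\|\ge s$. So \eqref{eq:hybrid} with $\pi=\delta_0$ yields $\TV(P_{g_+},P_{g_-})\le8/p\le1/2$. \qed

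\subsection{Proofs of Corollary \ref{cor:sharp} and Proposition \ref{prop:carleman}}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The rate follows from Theorems \ref{thm:upper} and \ref{thm:lower}. If $S(\infty)<\infty$, then $T_*\to\infty$ exactly when $m=o(\log p)$. Suppose that $S(\infty)=\infty$, so that every $a_k$ is finite. If $m=p^{o(1)}$, then $K\to\infty$ and $T_*\to\infty$. If $m\ge p^\epsilon$ along a subsequence, then eventually $K\le\lceil3/\epsilon\rceil$ along it, and $T_*$ stays bounded there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:carleman}]
(i) Fix $k$, let $A=p^{1/(8k)}$, and let $g^A$ be $g$ conditioned on $|\beta_1-\E\beta_1|\le A$. Uniformly over $\G(a)$, we have $\TV(g^{\otimes p},(g^A)^{\otimes p})\le p(a_{16k}/A)^{16k}\to0$, and the mean and $k$th central moment of $g^A$ converge to those of $g$. Write the model as $y=(AX)(\beta/A)+\eps$. The design $AX$ still satisfies \eqref{eq:FSWW}, and under $g^A$ the new coefficients lie within $2$ of their mean. By \eqref{eq:Delta}, the mean ($k=1$) or the $k$th central moment is estimated with error $O_{\Prob}(A^k\sqrt{\Delta_k})=O_{\Prob}(p^{-3/8+o(1)})$.

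The centered members of $\G(a)$ form a $W_1$-compact set. The moment map from this set to $\R^{\mathbb N}$ is continuous, and it is injective by Carleman's theorem. Its inverse is therefore uniformly continuous. A minimum distance fit in the product metric, shifted by the estimated mean, is thus uniformly consistent.

(ii) Here $\|X\|_\op=1$ and $A_k=4n2^{-k}$, so \eqref{eq:FSWW} holds. Apply Lemma \ref{lem:envelope} with $K=\infty$ and $\lambda=1/32$, and let $g_\pm$ have densities $\rho(x)(1\pm\cos3\Omega x)$. Both lie in $\G(a)$. Their characteristic functions are
\[
\phi_\rho(t)\pm\tfrac12\big(\phi_\rho(t-3\Omega)+\phi_\rho(t+3\Omega)\big).
\]
The three terms have disjoint supports, so $\phi_{g_+}^2=\phi_{g_-}^2$ and $P_{g_+}=P_{g_-}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:heavy}}

For the upper bound in (i), we may assume that $m\le\log p$. Apply Theorem \ref{thm:any} with $A=(2p/s)^{1/q}$, for which $\int_{[-A,A]}x^2dg\le A^{2-q}\le C(m\log em)^{2/q-1}$. For sufficiency in (ii), $s/p$ is bounded below, so Theorem \ref{thm:any} applies with a fixed $A$ depending on $g$.

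For the lower bounds, rescale the data so that $X_{ij}\sim\N(0,1/n)$ and $\sigma^2=m$. Take $\rho$ from Lemma \ref{lem:envelope} with $K=1$, $a_1=1$ and $\lambda$ so small that $2(2\lambda)^q\le1/4$. Given $T>0$ and a law $\pi$ with $\pi(\{0\})\ge3/4$, let
\begin{equation}\label{eq:pairheavy}
\omega=\Omega+4T,\qquad h_\pm(x)=\rho(x)(1\pm\cos\omega x),\qquad g_\pm=\pi*h_\pm.
\end{equation}
The measure $\nu=h_+-h_-$ has gap $4T$, $\|\nu\|\le2$ and $\phi_\nu(\omega)=1$. Hence
\begin{equation}\label{eq:sep}
\BL(g_+,g_-)\ge\frac{|\phi_\pi(\omega)|}\omega\ge\frac c{1+T}.
\end{equation}
If $\int|x|^qd\pi\le1/4$, then $\int|x|^qdg_\pm\le1$.

In (i), the minimax risk is nonincreasing in $n$, and the claimed rate is already constant at $n=\lceil p/\log p\rceil$. So we may assume that $m\le\log p$. If $m$ is at most a constant $m_0=m_0(q)$, take $\pi=\delta_0$ and $T=C\sqrt{\log p}$. Since $\max_j\|x_j\|\le2$ with probability tending to one, \eqref{eq:gaussgap}, \eqref{eq:hybrid} and \eqref{eq:sep} give the result. The next three subsections treat $m_0\le m\le\log p$.

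\subsubsection{A sparse prior with small Fisher information}

Let $P=\lfloor(p-1)/12\rfloor$ and $\alpha=P/n$, and take $m_0$ so large that $\log\alpha\ge20$. Put
\[
\epsilon=\frac{20}{\alpha\log\alpha},\qquad L_k=\frac{4^k}{\sqrt{\alpha\epsilon}}.
\]
Let $\pi_k$ be the law of $\sum_{l=1}^kL_lB_l$, where the $B_l$ are independent Bernoulli$(\epsilon)$ variables. Conditioning on the largest $l$ with $B_l=1$ gives $\int|x|^qd\pi_k\le C_q\epsilon L_k^q$. Let $k_*$ be the largest $k$ for which this bound is at most $1/4$. For large $m_0$,
\begin{equation}\label{eq:tau}
\tau:=4^{k_*}\asymp m^{1/q}(\log m)^{1/q-1/2},\qquad\pi_{k_*}(\{0\})\ge1-k_*\epsilon\ge\tfrac34.
\end{equation}
All $\pi_k$ with $k\le k_*$ are supported on $[0,L]$, where $L=2L_{k_*}\ge1$. The quantities $\alpha,L,\tau,k_*$ and $p/n$ are bounded by powers of $\log p$.

In this subsection $X$ is $n\times P$ with i.i.d.\ $\N(0,1/n)$ entries. For $r\in[1,2]$ and $0\le k\le k_*$, consider
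\[
Y=X\gamma+Z/r,\qquad\gamma\sim\pi_k^{\otimes P},\qquad Z\sim\N(0,I_n).
\]
Let $f$ be the density of $Y$ given $X$. Let $\bar\gamma$ and $\bar Z$ be the conditional means given $(X,Y)$, and put $V=\Cov(Z\mid X,Y)$. Differentiating the Gaussian kernel gives
\begin{equation}\label{eq:score}
-\nabla\log f(Y)=r\bar Z,\qquad-\nabla^2\log f(Y)=r^2(I-V).
\end{equation}
The average Fisher information per coordinate is
\[
J_k=r^2\,\E\|\bar Z\|^2/n=r^2(1-\E\tr V/n).
\]

\begin{lemma}\label{lem:conc}
For large $p$, there is $r\in[1,2]$ such that, for all $k\le k_*$,
\[
\E\|V\|_{\rm F}+\E|\tr V-\E\tr V|+\E\big|\|\bar Z\|^2-\E\|\bar Z\|^2\big|\le n^{4/5}.
\]
\end{lemma}

\begin{proof}
Fix $k$ and define
\[
F(r)=\log\int e^{-\|Z'\|^2/2}\,d\pi_k^{\otimes P}(\gamma'),\qquad Z'=Z+rX(\gamma-\gamma').
\]
Let $\langle\cdot\rangle$ denote the associated Gibbs average. It is the posterior average, so $(\gamma,Z)$ and $(\gamma',Z')$ are conditionally i.i.d.\ given $(X,Y)$.

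We have $\nabla_ZF=-\bar Z$ and $\nabla_XF=-r\langle Z'(\gamma-\gamma')^\top\rangle$. By Jensen's inequality, resampling $\gamma_j$ lowers $F$ by at most $2L|x_j^\top\bar Z|+2L^2\|x_j\|^2$. Moreover $\E(x_j^\top\bar Z)^2\le\E(x_j^\top Z)^2=1$. The Gaussian Poincar\'e inequality and the one-sided form of the Efron--Stein inequality therefore give
\[
\Var F(r)\le n+4PL^2+CPL^4\le CPL^4.
\]
Next, $F'(r)=-\langle Z'^\top(Z'-Z)\rangle/r$, so $\E[F'(r)\mid X,Y]=-\tr V/r$. Also $F''(r)\ge-\langle\|Z'-Z\|^2\rangle$, and the last average has mean at most $2n$. Hence
\[
\int_1^2\E|F''|\,dr\le\E F'(2)-\E F'(1)+4n\le5n.
\]
Let $G=F-\E F$. On an interval $[r_1,r_2]$ of length $h$, the mean value theorem gives $\int|G'|\le|G(r_2)-G(r_1)|+h\int|G''|$. Split $[1,2]$ into $\lceil n^{1/4}\rceil$ equal intervals and apply conditional Jensen. This yields
\begin{equation}\label{eq:traceconc}
\int_1^2\E|\tr V-\E\tr V|\,dr\le2\int_1^2\E|G'|\,dr\le C\big(n^{1/4}\sqrt PL^2+n^{3/4}\big).
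\end{equation}

For a bounded random vector $W$ observed through $\sqrt tW+Z$, the derivative in $t$ of the minimum mean squared error is $-\E\|\Cov(W\mid\sqrt tW+Z)\|_{\rm F}^2$; see \cite{PP09}. Apply this given $X$, with $W=X\gamma$ and $t=r^2$. The posterior covariance is $V/r^2$, and the error at $t=1$ is at most $n$. Thus $\int_1^2\E\|V\|_{\rm F}^2\,dr\le4n$.

Finally, $\|\bar Z\|^2=\E[\|Z\|^2\mid X,Y]-\tr V$, and the first term has variance at most $2n$. Summing all these bounds over $k\le k_*$ gives an integral of at most $n^{3/4}(\log p)^C$. So a suitable $r$ exists.
\end{proof}

Fix this $r$ from now on.

\begin{lemma}\label{lem:fisher}
For large $p$, we have $J_k\le144\cdot16^{-k}$ for all $k\le k_*$.
\end{lemma}

\begin{proof}
We first relate $J_k$ to $\mathsf M_k=\E\|\gamma-\bar\gamma\|^2$. Gaussian integration by parts in $X$, followed by exchanging $(\gamma,Z)$ and $(\gamma',Z')$, gives
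\[
\E[Z^\top X\gamma']=\frac rn\,\E\big[(Z^\top Z')\,(\gamma'-\bar\gamma)^\top(\gamma'-\gamma)\big]=\frac r{2n}\,\E\big[(Z^\top Z')\,\|\gamma-\gamma'\|^2\big].
\]
Since $X\gamma'=X\gamma+(Z-Z')/r$, the left side equals $(n-\E\|\bar Z\|^2)/r\le n/r$. Given $(X,Y)$, the variable $Z^\top Z'$ has mean $\|\bar Z\|^2$ and variance $\|V\|_{\rm F}^2+2\bar Z^\top V\bar Z$. Lemma \ref{lem:conc} and Cauchy--Schwarz thus give $\E|Z^\top Z'-nJ_k/r^2|\le Cn^{9/10}$. Also $\|\gamma-\gamma'\|^2\le PL^2$ and $\E\|\gamma-\gamma'\|^2=2\mathsf M_k$. We conclude that
\begin{equation}\label{eq:JM}
J_k\mathsf M_k\le n+Cn^{-1/10}PL^2\le2n.
\end{equation}

We now use induction, starting from $J_0=r^2\le4$. Couple the observations as $Y_k=Y_{k-1}+L_kXB$, with $B\sim\text{Bernoulli}(\epsilon)^{\otimes P}$. The isoperimetric inequality for entropy \cite{DCT91} states that a smooth density on $\R^n$ with Fisher information $nJ$ has differential entropy at least $\frac n2\log(2\pi e/J)$. Together with the Gaussian maximum entropy bound and Jensen's inequality in $X$, it gives
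\[
h(Y_{k-1}\mid X)\ge\frac n2\log\frac{2\pi e}{J_{k-1}},\qquad h(Y_k\mid X)\le\frac n2\log\big(2\pi e\cdot2\cdot16^k\big).
\]
Here we used $\frac1n\E\tr\Cov(Y_k\mid X)\le1+\sum_{l\le k}16^l$. By the induction hypothesis,
\[
I(B;Y_k\mid X)=h(Y_k\mid X)-h(Y_{k-1}\mid X)\le\frac n2\log4608\le5n.
\]
Let $\mathsf h$ be the binary entropy function. We have $P\mathsf h(\epsilon)\ge P\epsilon\log\alpha=20n$. By Fano's inequality and concavity, the average bit error $D$ of any estimator of $B$ satisfies $\mathsf h(D)\ge\frac34\mathsf h(\epsilon)$. Since $\mathsf h(\epsilon/8)\le\frac\epsilon8\log\frac{8e}\epsilon<\frac34\mathsf h(\epsilon)$, this forces $D\ge\epsilon/8$.

Now $\gamma_j\le L_k/3$ when $B_j=0$, and $\gamma_j\ge L_k$ when $B_j=1$. Estimate $B_j$ by thresholding $\bar\gamma_j$ at $2L_k/3$. Every error implies $|\gamma_j-\bar\gamma_j|\ge L_k/3$. Hence $\mathsf M_k\ge P\epsilon L_k^2/72=16^kn/72$, and \eqref{eq:JM} completes the induction.
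\end{proof}

\subsubsection{From Fisher information to smoothing}

A bound on Fisher information controls one derivative. The next lemma shows that a nearly constant second derivative of the log density lets us use it $\log p$ times.

\begin{lemma}\label{lem:smoothing}
Let $f>0$ be a smooth density on $\R^n$ and $e$ a unit vector. Put $\ell=-\partial_e\log f$ and $\ell'=\partial_e\ell$. Let $J\ge0$, $d\in\mathbb N$ and $R>0$ satisfy $R^2\ge Jd$. If a signed measure $\mu$ has gap $T\ge6C_BR$, then
\[
\|\mu_e*f\|_1\le\|\mu\|\,(2^{-d}+3\Theta),\qquad\Theta=\frac{\E_f|\ell'-J|}{R^2}+\Prob_f(|\ell|>R).
\]
\end{lemma}

\begin{proof}
We may assume that $\Theta<\infty$. Let $H_k(x)=\E(x+i\sqrt J\zeta)^k$, with $\zeta\sim\N(0,1)$, be the rescaled Hermite polynomials. Then $H_{k+1}=xH_k-JH_k'$ and $H_k'=kH_{k-1}$. Also $|H_k(x)|\le(3R)^k$ for $|x|\le2R$ and $k\le d$. Take a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-R,R]$, vanishes outside $[-2R,2R]$, and has $|\chi'|\le2/R$. Put $f_k=(\chi H_k)(\ell)f$. Differentiation gives
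\[
\partial_ef_k=-f_{k+1}+E_k,\qquad E_k=\big[(\chi H_k')(\ell)\,(\ell'-J)+(\chi'H_k)(\ell)\,\ell'\big]f.
\]
For $k<d$ we have $\|E_k\|_1\le(k+1)(3R)^{k+1}\Theta$. By \eqref{eq:bohr},
\[
\|\mu_e*f_k\|_1\le\frac1{6R}\big(\|\mu_e*f_{k+1}\|_1+\|\mu\|\,\|E_k\|_1\big).
\]
Iterate, and use $\|f_d\|_1\le(3R)^d$ and $\sum_{k\ge0}(k+1)2^{-k-1}=2$. This gives $\|\mu_e*f_0\|_1\le\|\mu\|(2^{-d}+2\Theta)$. Finally, $\|f-f_0\|_1\le\Theta$.
\end{proof}

Apply the lemma to the density $f$ of the previous subsection with $k=k_*$, and with
\[
J=J_{k_*}\le\bar J:=144/\tau^2,\qquad d=\lceil\log p\rceil,\qquad R=2\sqrt{\bar Jd},\qquad T=6C_BR\asymp\frac{\sqrt{\log p}}\tau.
\]
First let $e$ be uniform on the unit sphere, independently of everything else. By \eqref{eq:score}, $\ell=re^\top\bar Z$ and $\ell'=r^2(1-e^\top Ve)$. Given $V$, the variable $e^\top Ve$ has mean $\tr V/n$ and variance at most $2\|V\|_{\rm F}^2/n^2$. So Lemma \ref{lem:conc} gives $\E|\ell'-J|\le Cn^{-1/5}$. The same lemma and concentration on the sphere give
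\[
\Prob(|\ell|>R)\le\Prob\big(r^2\|\bar Z\|^2>2n\bar J\big)+2e^{-R^2/(4\bar J)}\le C\tau^2n^{-1/5}+2e^{-d}.
\]
Therefore, for large $p$ and every signed measure $\mu$ with gap $T$,
\begin{equation}\label{eq:onegroup}
\E\|\mu_e*f\|_1\le p^{-1/6}\|\mu\|.
\end{equation}
By the rotational invariance of $(X,Z)$, the same bound holds for each fixed unit vector $e$.

\subsubsection{Completing the proof}

\emph{Part (i).} Return to the full $n\times p$ design, and use \eqref{eq:pairheavy} with $\pi=\pi_{k_*}$ and the value of $T$ just chosen. The bound \eqref{eq:onegroup} is too weak to be summed over $p$ coordinates, so we multiply independent copies of it.

Fix $j$, and choose $12$ disjoint groups of $P$ columns, none containing $x_j$. Since $\sigma^2=m\ge12$, the noise contains $12$ independent $\N(0,r^{-2}I)$ summands. The law $\mathcal L$ in \eqref{eq:hybrid} thus has a convolution factor $f_1*\cdots*f_{12}$. Here the $f_l$ are independent copies of the random density $f$, and they are independent of $x_j$.

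Let $\mathcal V$ be the de la Vall\'ee Poussin kernel whose Fourier transform equals $1$ on $[-2T,2T]$ and vanishes outside $[-4T,4T]$. Then $\mu=\delta_0-\mathcal V$ has gap $2T$ and $\|\mu\|\le4$. Moreover $\nu*\mu=\nu$, because $\nu$ has gap $4T$. Hence
\[
\|\nu_{x_j}*\mathcal L\|\le\|\nu\|\prod_{l=1}^{12}\|\mu_{x_j}*f_l\|_1.
\]
If $\|x_j\|\le2$, the dilation of $\mu$ by $\|x_j\|$ has gap $T$. Conditioning on $x_j$ and applying \eqref{eq:onegroup} to each factor gives
\[
\E\|\nu_{x_j}*\mathcal L\|\le2(4p^{-1/6})^{12}+2\Prob(\|x_j\|>2)\le Cp^{-2}.
\]
By \eqref{eq:hybrid}, the two laws of $(X,y)$ are within $C/p$ in total variation. By \eqref{eq:sep}, the minimax risk is at least $c\min\{1,\tau/\sqrt{\log p}\}$, which is the claimed bound by \eqref{eq:tau}. The rate tends to zero exactly when $m(\log em)^{1-q/2}=o((\log p)^{q/2})$, which is the stated condition on $n$.

\emph{Part (ii).} Suppose that $\liminf n/p=0$. Choose dimensions $p_i\to\infty$ so that the weights $w_i=8(n(p_i)\vee\sqrt{p_i})/p_i$ have sum at most $1/4$. Use \eqref{eq:pairheavy} with $q=2$, $T=1$ and
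\[
\pi=\Big(1-\sum_iw_i\Big)\delta_0+\sum_iw_i\,\N(0,p_i^2).
\]
The priors $g_\pm$ are fixed, and they are distinct by \eqref{eq:sep}.

At dimension $p=p_i$, reveal the mixture labels, and let $\mathcal I$ be the set of coordinates with label $i$. With probability tending to one, $|\mathcal I|\ge4(n\vee\sqrt p)$, $X_{\mathcal I}X_{\mathcal I}^\top\succeq I/4$ and $\max_j\|x_j\|^2\le C\log p$. On this event, $X\gamma$ contains an independent $\N(0,p^2I/4)$ summand. Using it as the noise in \eqref{eq:hybrid}, and applying \eqref{eq:gaussgap} with $k=2$, bounds the total variation by $C(\log p)/p$. Thus no estimator is consistent at both $g_+$ and $g_-$. \qed

\end{document}
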